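\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Qt}{Q_{\mathrm{tot}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exactness of the Hall response from charge conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

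\begin{document}

\begin{abstract}
The charge pumped through a gapped quantum Hall system by a slowly increasing flux agrees with its linear response value to all orders in the driving, uniformly in the volume. For interacting electrons, this was proved by Bachmann, De~Roeck, Fraas and Lange with the help of a many-body index. We give a short proof which relies on the continuity equation instead. It uses neither the quantization of the pumped charge nor the periodicity of the driving, and it is self-contained up to the Lieb-Robinson bound for finite range interactions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

For gapped systems of interacting electrons, both the quantization of the Hall conductance \cite{HM,GMP,Index,Rational,KapSop} and the Kubo formula that defines it \cite{BDF,MT,Teufel} are by now theorems. They describe the response to first order in the driving. The precision of the measured plateaus asks for more, namely that the higher orders do not contribute.

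Laughlin's pump~\cite{Laughlin} turns this into a question about charge transport. The magnetic flux through a torus is raised by one quantum in a time $\epsilon^{-1}$, and one records the charge $\Delta Q_\epsilon$ that crosses a fixed line. If the Schr\"odinger evolution is replaced by parallel transport of the ground state space \cite{Kato,HW,BMNS}, one obtains instead a number $\Delta Q_\parallel$, which is $2\pi$ times the Hall conductance~\cite{Index}. Klein and Seiler~\cite{KS} showed that power-law corrections to the Kubo formula vanish after an average over fluxes. Bachmann, De~Roeck, Fraas and Lange~\cite{BDFL} removed the average and controlled the dependence on the diameter $L$ of the system. Their theorem reads
\begin{equation}\label{result}
\Delta Q_\epsilon=\Delta Q_\parallel+\caO(\epsilon^\infty)+\caO_\epsilon(L^{-\infty}).
\end{equation}
Analogous statements for the current in an almost stationary state were obtained later in \cite{MM,WMMMT,TW}.

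The purpose of this note is to prove~(\ref{result}) by a simpler argument. Parallel transport is itself realized by a pump, whose Hamiltonian contains a counterdiabatic term. We run the physical pump on one side of the torus and the counterdiabatic pump on the other side. If they moved different amounts of charge, the difference would pile up between them. But it cannot, since the system ends in its ground state.

In~(\ref{result}), the first error is uniform in $L$, while the constants in the second may depend on $\epsilon$. We shall obtain the more explicit statement that
\begin{equation*}
\vert\Delta Q_\epsilon-\Delta Q_\parallel\vert\leq C_n\epsilon^n\qquad\text{whenever } L\geq 8\epsilon^{-2},
\end{equation*}
for all $n\in\bbN$, see Theorem~\ref{thm:main}. It holds whether or not the path of Hamiltonians is closed.

\section{The Laughlin pump as a counterdiabatic evolution}\label{sec:Laughlin}

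This section and the next one are informal, and the proofs do not depend on them. The system lives on a torus. Its Hamiltonian $H_s$ depends on the slow time $s\in[0,1]$, and it changes only along a horizontal circle $\eta_-$, where the flux is inserted. We are interested in the charge $Q$ of a vertical strip $\nu$, which covers half of the torus. By charge conservation, $Q$ changes only through the currents across the two boundary circles $\nu_-$ and $\nu_+$.

The physical evolution is generated by $\epsilon^{-1}H_s$, and $\Delta Q_\epsilon$ is the time integral of its current across $\nu_-$. The ground state projection $P_s$ obeys a different equation, $\partial_sP_s=\iu[K_s,P_s]$, where $K_s$ is a sum of local terms along $\eta_-$. The integrated current of this flow is $\Delta Q_\parallel$.

The two evolutions can be put on the same footing. Since $H_s$ commutes with $P_s$,
\begin{equation*}
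\iu\epsilon\,\partial_sP_s=[H_s-\epsilon K_s,P_s].
\end{equation*}
In other words, the ground state is an exact solution of the Schr\"odinger equation once the counterdiabatic term $-\epsilon K_s$ is added, an idea that goes back to \cite{Kato,DR,Berry}. The current of this second pump has two parts. The part due to $H_s$ vanishes by Bloch's theorem \cite{Index,BF}, and the part due to $K_s$ integrates to $\Delta Q_\parallel$. That counterdiabatic pumps carry the adiabatic value of the charge has been exploited in the physics literature, see for example \cite{Erdman,Chiel}.

\section{Charge transport and the continuity equation}\label{sec:Continuity}

Let us now build a hybrid of the two pumps. We remove the counterdiabatic term in a ball $B$ of radius $\epsilon^{-2}$ around the point where $\eta_-$ meets $\nu_-$, and we keep it everywhere else. During the driving, signals travel only a distance of order $\epsilon^{-1}$. Seen from $\nu_-$, the hybrid is therefore the physical pump, and seen from $\nu_+$ it is the counterdiabatic one. By the continuity equation,
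\begin{equation*}
\Delta Q_\epsilon-\Delta Q_\parallel\simeq
\langle Q\rangle_{\text{hybrid},\,s=1}-\langle Q\rangle_{\text{ground state},\,s=1}.
\end{equation*}
The left hand side involves currents at all times. The right hand side involves only the final state, which is the ground state to all orders in $\epsilon$ because the driving has stopped.

The size of $B$ also simplifies the adiabatic expansion behind this last claim. The expansion is needed only in $B$, whose volume is a fixed power of $\epsilon^{-1}$. Since we expand to arbitrary order, any fixed power of that volume can be lost, and crude bounds on the remainder suffice.

To our knowledge, the only earlier proof of~(\ref{result}) is that of~\cite{BDFL}. It imports the dressed ground states of~\cite{BDF}, constructs three auxiliary unitaries, and estimates their charge transport by a Lieb-Robinson bound for quasi-local generators on the time scale $\epsilon^{-1}$. It concludes by the integrality, homotopy invariance and additivity of the many-body index \cite{Index,Rational}. The works \cite{KS,MM,WMMMT,TW} use a Chern-Simons formula at the corresponding step. Here there is no index and no such formula, and no dynamics generated by a quasi-local interaction has to be estimated.

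We do keep two known ingredients, and we prove both. The recursion in Proposition~\ref{prop:dressing} is that of \cite{BDF,MT,Teufel}, applied to the hybrid pump. Lemma~\ref{lem:Bloch} is Bloch's theorem, with an argument in the manner of \cite{Index,BF}. Restricting a local generator to a part of the system is also a familiar device \cite{HM,Index,KapSop}. What we believe to be new is the reduction of~(\ref{result}) to the charge balance of the hybrid pump.

\section{Comparison of the two transports}\label{sec:Core}

\subsection{The lattice}

The setting is that of \cite[Section~4]{BDFL}. Let $L$ be even and let $\Gamma=(\bbZ/L\bbZ)^2$, with coordinates $-L/2<x_1,x_2\leq L/2$ and graph distance $d$. We write $B_r(x)$ for the closed ball of radius $r$, $\vert x\vert=d(x,0)$, and $\jb{r}=1+\vert r\vert$. The relevant subsets are
\begin{gather*}
\nu=\{0\leq x_1<L/2\},\qquad \nu_-=\{x_1=0\},\qquad \nu_+=\{x_1=L/2-1\},\\
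\eta_-=\{x_2=0\},\qquad \Lambda=\{\vert x_1\vert\leq L/4\}.
\end{gather*}
The strip $\Lambda$ serves to separate $\nu_-$ from $\nu_+$. Let $\caA(X)$ be the algebra of even polynomials in the fermionic creation and annihilation operators of $X\subset\Gamma$, or the algebra of observables of a spin system on $X$. The algebras of disjoint sets commute.

Constants never depend on $L$, on $\epsilon\in(0,1]$, on times, or on sites and subsets of $\Gamma$. The same holds for the constants implicit in $\caO(\cdot)$. Only those in $\caO_\epsilon(\cdot)$ may depend on $\epsilon$.

An interaction is a uniformly bounded family of self-adjoint operators $\Psi(X)\in\caA(X)$ that vanish if the diameter of $X$ exceeds a fixed range. The charge is an interaction $q$ whose terms commute and have integer spectrum, and we set
\begin{equation*}
\Qt=\sum_{X\subset\Gamma}q(X),\qquad Q=\sum_{X\subset\nu}q(X).
\end{equation*}
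The Hamiltonian $H_s=\sum_X\Phi_s(X)$, $s\in[0,1]$, is given by interactions that conserve charge, $[\Phi_s(X),\Qt]=0$.

\subsection{Localized observables and the Lieb-Robinson bound}

We use the Lieb-Robinson bound in the following form, see~\cite{LR} and, for fermions, \cite[Sections~3 and~4]{NSY}. Let $U$ be the propagator of a time-dependent interaction over an interval of length $t$. There are $C,v,\zeta>0$, depending only on the range and the strength of the interaction, such that
\begin{equation}\label{LR}
\dist\big(U^*AU,\caA(B_{r+vt+\delta}(x))\big)\leq C\jb{r}^2\Vert A\Vert\ep{-\zeta\delta}
\end{equation}
for all $A\in\caA(B_r(x))$ and $\delta\geq0$. Here $\dist$ refers to the operator norm.

We measure the localization of $A\in\caA(\Gamma)$ around a site $x$ by
\begin{equation*}
\Vert A\Vert_{x,k}=\Vert A\Vert+\sup_{r\geq0}\,\jb{r}^k\,\dist\big(A,\caA(B_r(x))\big).
\end{equation*}
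Such norms and the next two estimates are standard, see \cite{MO,WMMMT,TW}.

\begin{lemma}\label{lem:local}
For all integers $k,m\geq0$, and with $U$ as above,
\begin{align}
\Vert[A,A']\Vert_{x,k}&\leq C_{k,m}\jb{d(x,y)}^{-m}\Vert A\Vert_{x,k+m}\Vert A'\Vert_{y,k+m},\label{comm}\\
\Vert U^*AU\Vert_{x,k}&\leq C_k\jb{t}^k\Vert A\Vert_{x,k}.\label{evol}
\end{align}
\end{lemma}

\begin{proof}
Let $A_r,A'_r$ be best approximations of $A,A'$ in $\caA(B_r(x))$ and $\caA(B_r(y))$. Their norms are at most $2\Vert A\Vert$ and $2\Vert A'\Vert$. For~(\ref{comm}), normalize the two norms on the right to one and let $d=d(x,y)$. Then
\begin{equation*}
\Vert[A,A']-[A_r,A_r']\Vert\leq C\jb{r}^{-k-m}.
\end{equation*}
If $d>0$, then $A_{d/3}$ and $A'_{d/3}$ commute. Hence $\Vert[A,A']\Vert\leq C\jb{d}^{-k-m}$, which is trivially true for $d=0$. This controls the supremum over $r\leq2d$. For $r>2d$, we approximate by $[A_{r/2},A'_{r/2}]\in\caA(B_r(x))$, with an error of at most $C\jb{r}^{-k}\jb{d}^{-m}$.

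For~(\ref{evol}), we bound the distance by $\Vert A\Vert$ if $r\leq4vt$. If $r>4vt$, we replace $A$ by $A_{r/2}$ and apply~(\ref{LR}) with $\delta=r/4$.
\end{proof}

\subsection{Assumptions}

Let $P_s$ be the ground state projection of $H_s$, and let $P=P_0$. The following are the three assumptions of~\cite{BDFL}.

\begin{assumption}[Gap]\label{A:gap}
There are $\gamma>0$ and $p,L_0\in\bbN$ such that, for $L>L_0$ and all $s$, the lowest eigenvalue of $H_s$ has multiplicity $p$ and lies at a distance at least $\gamma$ from the rest of the spectrum.
\end{assumption}

\begin{assumption}[Smooth switching]\label{A:smooth}
The functions $s\mapsto\Phi_s(X)$ are smooth. For each $j\geq1$, their derivatives satisfy $\Vert\partial_s^j\Phi_s(X)\Vert\leq C_j$ and vanish at $s=0$ and $s=1$.
\end{assumption}

\begin{assumption}[Driving along $\eta_-$]\label{A:line}
For all $k$, $\Vert\partial_s\Phi_s(X)\Vert\leq C_k\jb{d(X,\eta_-)}^{-k}$.
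\end{assumption}

The last one says that $\partial_sH_s$ is almost supported on $\eta_-$. We have expressed it through the local terms, and Section~\ref{app:line} relates this to the formulation through the operator $\partial_sH_s$. Unlike~\cite{BDFL}, we do not require that $H_1=H_0$.

\subsection{Parallel transport, currents and the theorem}

Fix a real function $W$ such that $\vert W(u)\vert\leq C_k\jb{u}^{-k}$ for all $k$ and $\int W(u)\ep{\iu u\omega}du=\iu/\omega$ for $\vert\omega\vert\geq\gamma$, for instance that of~\cite{BMNS}. Let
\begin{equation*}
\caI_s(A)=\int W(u)\,\ep{\iu uH_s}A\ep{-\iu uH_s}\,du,\qquad K_s=\caI_s(\partial_sH_s).
\end{equation*}
In an eigenbasis of $H_s$, the map $A\mapsto\iu[H_s,\caI_s(A)]=\caI_s(\iu[H_s,A])$ multiplies by $-1$ every matrix element between a ground state and an excited state. Therefore,
\begin{equation}\label{diag}
\big[A+\iu[H_s,\caI_s(A)],P_s\big]=0\qquad\text{for all }A.
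\end{equation}
Since $\partial_sP_s$ has only such matrix elements and $[H_s,\partial_sP_s]=-[\partial_sH_s,P_s]$, we also recover $\partial_sP_s=\iu[K_s,P_s]$, or
\begin{equation}\label{CD}
\iu\epsilon\,\partial_sP_s=[H_s-\epsilon K_s,P_s].
\end{equation}
The Schr\"odinger propagator and the parallel transport are the solutions of
\begin{equation*}
\iu\epsilon\,\partial_sU_\epsilon(s)=H_sU_\epsilon(s),\qquad
\partial_sU_\parallel(s)=\iu K_sU_\parallel(s),\qquad U_\epsilon(0)=U_\parallel(0)=1.
\end{equation*}
In particular, $U_\parallel(s)PU_\parallel(s)^*=P_s$.

We assign each term $\Phi_s(X)$ to one site of $X$, independently of $s$, and call $H_s^x$ the sum of the terms assigned to $x$. Then $H_s=\sum_xH_s^x$, and $K_s=\sum_xK_s^x$ with $K^x_s=\caI_s(\partial_sH^x_s)$. For any such sum, we write $A^Z=\sum_{x\in Z}A^x$.

The commutator $[H^x_s,Q]$ vanishes unless $x$ is within a fixed distance $r_0$ of $\nu_-\cup\nu_+$. Indeed, a term far outside $\nu$ commutes with $Q$, and a term deep inside $\nu$ commutes with both $\Qt$ and $\Qt-Q$. We may assume $L\geq8(r_0+1)$, since the theorem below is trivial for bounded $L$. The currents across $\nu_-$ and $\nu_+$ are then
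\begin{equation*}
J_{s,-}=\iu[H_s^\Lambda,Q],\qquad J_{s,+}=\iu[H_s^{\Lambda^c},Q],
\end{equation*}
and the operators of charge transport across $\nu_-$ are
\begin{equation*}
T_{\epsilon,-}=\frac1\epsilon\int_0^1U_\epsilon(s)^*J_{s,-}U_\epsilon(s)\,ds,\qquad
T_{\parallel,-}=-\int_0^1U_\parallel(s)^*\,\iu[K_s^\Lambda,Q]\,U_\parallel(s)\,ds.
\end{equation*}
These are the parts along $\nu_-$ of $U_\epsilon(1)^*QU_\epsilon(1)-Q$ and $U_\parallel(1)^*QU_\parallel(1)-Q$, as in~\cite{BDFL}; see Section~\ref{app:split}.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{A:gap}, \ref{A:smooth} and~\ref{A:line}, there is for every $n\in\bbN$ a constant $C_n$ such that
\begin{equation}\label{main}
\vert\Tr(PT_{\epsilon,-})-\Tr(PT_{\parallel,-})\vert\leq C_n\epsilon^n
\end{equation}
for all $\epsilon\in(0,1]$ and $L>L_0$ with $L\geq8\epsilon^{-2}$. Consequently, for all $L>L_0$,
\begin{equation}\label{main2}
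\Tr(PT_{\parallel,-})=\Tr(PT_{\epsilon,-})+\caO(\epsilon^\infty)+\caO_\epsilon(L^{-\infty}).
\end{equation}
\end{thm}

The second statement is \cite[Theorem~4.4]{BDFL}, and dividing it by $p$ gives~(\ref{result}). For the Laughlin pump, $p^{-1}\Tr(PT_{\parallel,-})=2\pi\sigma_{\mathrm H}+\caO(L^{-\infty})$ by \cite[Theorem~3.2]{Index} and \cite[Section~6.1]{BDFL}. This identification gives the theorem its physical meaning, but it plays no role in the proof.

\section{Partially dressed ground states and proofs}\label{sec:Proofs}

From now on we often omit the index $s$, except on the projections, and a dot stands for $\partial_s$.

\subsection{Sums of localized terms}

For $Z\subset\Gamma$, we write $A\in\caL(Z)$ if $A=\sum_{x\in Z}A^x$, where the $A^x$ are self-adjoint, smooth in $s$, and
\begin{equation*}
\Vert\partial_s^jA^x\Vert_{x,k}\leq C_{j,k}\qquad\text{for all }j,k\geq0.
\end{equation*}
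For example, $H,Q\in\caL(\Gamma)$. Summing~(\ref{comm}) over at most $L^4$ pairs of sites gives
\begin{equation}\label{far}
\Vert[A,A']\Vert=\caO(L^{-\infty})\qquad\text{if }A\in\caL(Z),\ A'\in\caL(Z'),\ d(Z,Z')\geq L/8.
\end{equation}

\begin{lemma}\label{lem:closure}
If $A\in\caL(Z)$ and $G\in\caL(\Gamma)$, then $\dot A$, $\iu[G,A]$ and $\caI(A)$ belong to $\caL(Z)$, with terms $\dot A^x$, $\iu[G,A^x]$ and $\caI(A^x)$.
\end{lemma}

\begin{proof}
The first claim is obvious. The second follows from Leibniz' rule and~(\ref{comm}) with $m=3$, since $\sum_y\jb{d(x,y)}^{-3}\leq C$. For the third, let $\tau_u(O)=\ep{\iu uH}O\ep{-\iu uH}$. As $W$ decays faster than any power, it suffices to find for each $j,k$ an $N$ such that
\begin{equation*}
\Vert\partial_s^j\tau_u(O)\Vert_{x,k}\leq C\jb{u}^N\max_{l\leq j}\Vert\partial_s^lO\Vert_{x,N}
\end{equation*}
for all smooth $s\mapsto O_s$. For $j=0$ this is~(\ref{evol}). To pass from $j$ to $j+1$, differentiate Duhamel's formula
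\begin{equation*}
\partial_s\tau_u(O)=\tau_u(\dot O)+\int_0^u\tau_w\big(\iu[\dot H,\tau_{u-w}(O)]\big)\,dw
\end{equation*}
$j$ times, and apply the induction hypothesis to each $\tau$ and~(\ref{comm}) to the commutator.
\end{proof}

In particular, $K^Z\in\caL(Z)$ for every $Z$. Moreover, (\ref{evol}), Assumption~\ref{A:line} and charge conservation give
\begin{equation}\label{Kx}
\Vert K^x\Vert_{x,k}\leq C_k\jb{x_2}^{-k},\qquad[K^x,\Qt]=0.
\end{equation}

\subsection{Dressing in a bounded region}

We now construct an approximate solution of the hybrid pump, whose Hamiltonian is $H-\epsilon K^{B^c}$.

\begin{prop}\label{prop:dressing}
Let $B\subset\Gamma$ and $n\geq1$. There is an $S\in\caL(B)$ with $S_0=S_1=0$ such that $\Pi_s=\ep{\iu S_s}P_s\ep{-\iu S_s}$ solves
\begin{equation}\label{hybrid}
\iu\epsilon\,\partial_s\Pi_s=[H-\epsilon K^{B^c}+R,\Pi_s],
\end{equation}
where the remainder $R$ satisfies, for every sum $O=\sum_{y\in\Gamma}O^y$,
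\begin{equation}\label{R}
\Vert[R,O]\Vert\leq C_n\epsilon^{n+1}\vert B\vert^2\max_y\Vert O^y\Vert_{y,3}.
\end{equation}
\end{prop}

\begin{proof}
Call a function of $s$ flat if it vanishes at $s=0$ and $s=1$ with all its derivatives. The operations of Lemma~\ref{lem:closure} preserve flatness, and $K^B$ is flat by Assumption~\ref{A:smooth}. Let
\begin{equation*}
G=H-\epsilon K+\epsilon K^B,\qquad S=\sum_{j=1}^n\epsilon^jA_j,
\end{equation*}
with flat $A_j\in\caL(B)$ to be chosen. Set $F=\iu[G,S]+\epsilon\dot S$ and $\caD=\iu[\,\cdot\,,S]$, so that $\ep{t\caD}O=\ep{-\iu tS}O\ep{\iu tS}$. By the formulas of Duhamel and Taylor, the Hamiltonian in the rotating frame is
\begin{align*}
\widetilde G&=\ep{-\iu S}G\ep{\iu S}-\iu\epsilon\,\ep{-\iu S}\partial_s\ep{\iu S}
=G+\int_0^1\ep{t\caD}F\,dt\\
&=G+\sum_{m=0}^{n-1}\frac{\caD^mF}{(m+1)!}+\int_0^1\frac{(1-t)^n}{n!}\,\ep{t\caD}\caD^nF\,dt.
\end{align*}
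Each $\caD^mF$ is a polynomial in $\epsilon$, divisible by $\epsilon^{m+1}$, with flat coefficients in $\caL(B)$. The operator $A_j$ first appears at order $\epsilon^j$, and there only in the term $\iu[H,A_j]$ of $F$. Collecting powers,
\begin{gather*}
\widetilde G=H-\epsilon K+\sum_{j=1}^n\epsilon^j\big(F_j+\iu[H,A_j]\big)+\widetilde R,\\
\widetilde R=\epsilon^{n+1}\Big(M_0+\int_0^1(1-t)^n\ep{-\iu tS}M_1\ep{\iu tS}dt\Big).
\end{gather*}
Here $M_0,M_1\in\caL(B)$, $F_1=K^B$, and each $F_j$ is a flat element of $\caL(B)$ determined by $A_1,\ldots,A_{j-1}$. We choose recursively $A_j=\caI(F_j)$. The sum over $j$ then commutes with $P_s$ by~(\ref{diag}), and~(\ref{CD}) becomes $\iu\epsilon\,\partial_sP_s=[\widetilde G-\widetilde R,P_s]$. Undoing the rotation yields~(\ref{hybrid}) with $R=-\ep{\iu S}\widetilde R\ep{-\iu S}$.

It remains to prove~(\ref{R}). Let $b=\max_y\Vert O^y\Vert_{y,3}$ and $M\in\{M_0,M_1\}$. Then $\Vert M\Vert\leq C\vert B\vert$, and~(\ref{comm}) with $k=0$, $m=3$ bounds both $\Vert[M,O]\Vert$ and $\Vert[S,O]\Vert$ by $C\vert B\vert b$. For $\vert t\vert\leq1$ we have $\Vert[\ep{\iu tS},O]\Vert\leq\Vert[S,O]\Vert$, and so
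\begin{equation*}
\Vert[\ep{\iu tS}M\ep{-\iu tS},O]\Vert\leq\Vert[M,O]\Vert+2\Vert M\Vert\Vert[S,O]\Vert\leq C\vert B\vert^2b.\qedhere
\end{equation*}
\end{proof}

\subsection{The charge balance}

Let $L\geq8\epsilon^{-2}$, so that $\caO(L^{-\infty})$ is also $\caO(\epsilon^\infty)$. We fix $n$ and apply the proposition with
\begin{equation*}
B=\{x\in\Gamma:\vert x\vert\leq\epsilon^{-2}\},\qquad\vert B\vert\leq C\epsilon^{-4},\qquad d(B,\Lambda^c)\geq L/8.
\end{equation*}
We need the expectation of the current $J_-$ in the two projections $P_s$ and $\Pi_s$. The first one is negligible.

\begin{lemma}\label{lem:Bloch}
$\Tr(P_sJ_{s,-})=\caO(L^{-\infty})$.
\end{lemma}

\begin{proof}
By~(\ref{diag}), the operator $\bar Q=Q+\caI(J_-)+\caI(J_+)$ commutes with $P_s$. So does $H$. By cyclicity, both $\Tr(P_s[H^\Lambda,\bar Q])$ and $\Tr(P_s[H,\caI(J_-)])$ vanish. Taking their difference,
\begin{equation*}
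\Tr(P_sJ_-)=\Tr\big(P_s\,\iu[H^{\Lambda^c},\caI(J_-)]\big)-\Tr\big(P_s\,\iu[H^\Lambda,\caI(J_+)]\big).
\end{equation*}
Since $\caI(J_\pm)\in\caL(\{x:d(x,\nu_\pm)\leq r_0\})$, the claim follows from~(\ref{far}).
\end{proof}

The second one is the physical current.

\begin{lemma}\label{lem:current}
$\Tr(\Pi_sJ_{s,-})=\Tr\big(PU_\epsilon(s)^*J_{s,-}U_\epsilon(s)\big)+\caO(\epsilon^{n-11})$.
\end{lemma}

\begin{proof}
Fix $s$. For $0\leq\sigma\leq s$, let $O_\sigma=U_\epsilon(\sigma)U_\epsilon(s)^*J_{s,-}U_\epsilon(s)U_\epsilon(\sigma)^*$. The two traces to be compared are the values of $\Tr(\Pi_\sigma O_\sigma)$ at $\sigma=s$ and at $\sigma=0$. Since $\iu\epsilon\,\partial_\sigma O_\sigma=[H_\sigma,O_\sigma]$, equation~(\ref{hybrid}) gives
\begin{equation*}
\partial_\sigma\Tr(\Pi_\sigma O_\sigma)=\Tr\big(\Pi_\sigma\,\iu[\epsilon^{-1}R_\sigma-K_\sigma^{B^c},O_\sigma]\big).
\end{equation*}
The terms of $J_{s,-}$ have been evolved for a time at most $\epsilon^{-1}$. By~(\ref{evol}), $O_\sigma=\sum_{\vert y_1\vert\leq r_0}O^y$ with $\Vert O^y\Vert_{y,k}\leq C_k\epsilon^{-k}$. Hence $\epsilon^{-1}\Vert[R_\sigma,O_\sigma]\Vert\leq C\epsilon^{n-11}$ by~(\ref{R}).

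For the other commutator, $\vert y_1\vert\leq r_0$ implies $\jb{x_2}\jb{d(x,y)}\geq c\,(1+\vert x\vert)$ with $c>0$. Therefore (\ref{comm}) and~(\ref{Kx}) yield, for any $k\geq6$,
\begin{align*}
\Vert[K_\sigma^{B^c},O_\sigma]\Vert
&\leq C_k\epsilon^{-k}\sum_{x\notin B}\ \sum_{\vert y_1\vert\leq r_0}\jb{x_2}^{-k}\jb{d(x,y)}^{-k}\\
&\leq C_k\epsilon^{-k}\sum_{\vert x\vert>\epsilon^{-2}}\vert x\vert^{3-k}\leq C_k\epsilon^{k-10}.\qedhere
\end{align*}
\end{proof}

The theorem now follows by differentiating the excess charge in $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=H^{\Lambda^c}-\epsilon K^{\Lambda^c}$. The generators in~(\ref{hybrid}) and~(\ref{CD}) are
\begin{equation*}
H^\Lambda-\epsilon K^{\Lambda\setminus B}+R+N\qquad\text{and}\qquad H^\Lambda-\epsilon K^\Lambda+N,
\end{equation*}
respectively. This gives the exact identity
\begin{equation}\label{balance}
\partial_s\Tr\big((\Pi_s-P_s)Q\big)=\epsilon^{-1}\Tr(\Pi_sJ_-)+\Tr\big(P_s\,\iu[K^\Lambda,Q]\big)+\caE_s,
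\end{equation}
where
\begin{align*}
\caE_s={}&-\epsilon^{-1}\Tr(P_sJ_-)+\epsilon^{-1}\Tr\big((\Pi_s-P_s)\,\iu[N,Q]\big)\\
&+\epsilon^{-1}\Tr\big(\Pi_s\,\iu[R,Q]\big)-\Tr\big(\Pi_s\,\iu[K^{\Lambda\setminus B},Q]\big).
\end{align*}
The first term of $\caE_s$ is $\caO(\epsilon^\infty)$ by Lemma~\ref{lem:Bloch}. The second is bounded by $p\,\epsilon^{-1}\Vert[S,[N,Q]]\Vert$, which is $\caO(\epsilon^\infty)$ by~(\ref{far}) because $S\in\caL(B)$ and $\iu[N,Q]\in\caL(\Lambda^c)$. The third is $\caO(\epsilon^{n-8})$ by~(\ref{R}).

For the fourth, let $x\in\Lambda$. If $x_1<0$, every term of $Q$ sits at a site whose distance to $x$ is at least $\vert x_1\vert$. If $x_1\geq0$, the same is true of $\Qt-Q$, and $[K^x,Q]=-[K^x,\Qt-Q]$. In both cases, (\ref{comm}) and~(\ref{Kx}) give
\begin{equation}\label{KQ}
\Vert[K^x,Q]\Vert\leq C_k\jb{x_1}^{-k}\jb{x_2}^{-k}\leq C_k(1+\vert x\vert)^{-k}
\end{equation}
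for all $k$, and the sum over $\vert x\vert>\epsilon^{-2}$ is $\caO(\epsilon^\infty)$. Altogether, $\caE_s=\caO(\epsilon^{n-8})$.

We integrate~(\ref{balance}) over $s\in[0,1]$. The left hand side gives zero, since $\Pi_s=P_s$ at both endpoints. On the right, the first term gives $\Tr(PT_{\epsilon,-})+\caO(\epsilon^{n-12})$ by Lemma~\ref{lem:current}. The second gives $-\Tr(PT_{\parallel,-})$, since $P_s=U_\parallel(s)PU_\parallel(s)^*$. As $n$ is arbitrary, this proves~(\ref{main}).

Finally, if $L<8\epsilon^{-2}$, both traces are at most $CL^2\epsilon^{-1}\leq C_k\epsilon^{-2k-5}L^{-k}$ in absolute value, for every $k$. This is $\caO_\epsilon(L^{-\infty})$, and~(\ref{main2}) follows.
\end{proof}

\section{Appendix}\label{sec:Appendix}

This appendix only matches our conventions with those of~\cite{BDFL}. We denote by $\bbE_Y$ the trace preserving conditional expectation onto $\caA(Y)$. It is a contraction, and $\bbE_Y\bbE_Z=\bbE_{Y\cap Z}$, see \cite[Section~4]{NSY}.

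\subsection{On the splitting of the transport}\label{app:split}

In~\cite{BDFL}, the operators $T_{\epsilon,-}$ and $T_{\parallel,-}$ arise from a splitting of $[H_s,Q]$ and $[K_s,Q]$ into sums of commutators that are almost supported on $\nu_-$ and on $\nu_+$. Cutting along $\Lambda$ is such a splitting. Indeed, by the argument for~(\ref{KQ}), $[K^x_s,Q]$ decays faster than any power of the distance from $x$ to $\nu_-\cup\nu_+$.

The choice of the splitting does not matter. The difference of two candidates for the part along $\nu_-$ is $\caO(L^{-\infty})$-close both to $\caA(\Lambda)$ and to $\caA(\Lambda^c)$. Applying $\bbE_\Lambda$ shows that it is $\caO(L^{-\infty})$-close to a multiple of the identity. Being traceless, it is $\caO(L^{-\infty})$.

\subsection{On the localization of the driving}\label{app:line}

Instead of Assumption~\ref{A:line}, one may ask of the operator $\dot H_s$ that
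\begin{equation}\label{operator}
\dist\big(\dot H_s,\caA(\{\vert x_2\vert\leq r\})\big)\leq C_k\jb{r}^{-k}\qquad\text{for all }k.
\end{equation}
This case is covered by the theorem, after a change of the decomposition of $H_s$. Let $\Delta_X=\sum_{Y\subset X}(-1)^{\vert X\setminus Y\vert}\bbE_Y$. These maps sum to the identity, and $\Delta_X$ annihilates $\caA(Z)$ unless $X\subset Z$. Hence the operators $\Delta_X(H_s)$, $X\neq\emptyset$, form an interaction that satisfies Assumption~\ref{A:smooth} and sums to $H_s$ up to an irrelevant scalar. It satisfies Assumption~\ref{A:line} because $\Vert\Delta_X(\dot H_s)\Vert$ is at most $2^{\vert X\vert}$ times the left hand side of~(\ref{operator}) whenever $r<d(X,\eta_-)$. Averaging each term over conjugation by $\ep{\iu\theta\Qt}$, $\theta\in[0,2\pi]$, restores charge conservation and increases the range by a bounded amount. By Section~\ref{app:split}, the transports are not affected.

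The general definition of almost support in~\cite{BDFL} would allow an additional factor $\Vert\dot H_s\Vert\,\vert\eta_-\vert$ on the right of~(\ref{operator}). For the driving, it has to be read without this factor, since no bound that is uniform in $L$ holds otherwise. To see this, place a dimer across $\nu_-$ in each of the rows $1\leq x_2\leq\log L$, with one-particle Hamiltonian $\sigma_3+f(s)\sigma_1$, where $f\geq0$ is a nonzero element of $C_c^\infty(0,1)$. Keep all other sites empty by a static potential. The weaker condition holds because $(\log L)^k\leq C_kL$. Here $\Tr(PT_{\parallel,-})=0$, while $\vert\Tr(PT_{\epsilon,-})\vert=\lfloor\log L\rfloor\,g(\epsilon)$, where $g$ is the transition probability of one dimer. The function $g$ is real analytic on $(0,\infty)$ and nonzero for large $\epsilon$. The transport therefore diverges with $L$ for all $\epsilon$ outside a discrete set.

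\begin{thebibliography}{99}

\bibitem{Index} S.~Bachmann, A.~Bols, W.~De~Roeck and M.~Fraas.
A many-body index for quantum charge transport.
\emph{Commun. Math. Phys.} 375:1249--1272, 2020.

\bibitem{Rational} S.~Bachmann, A.~Bols, W.~De~Roeck and M.~Fraas.
Rational indices for quantum ground state sectors.
\emph{J. Math. Phys.} 62:011901, 2021.

\bibitem{BDF} S.~Bachmann, W.~De~Roeck and M.~Fraas.
The adiabatic theorem and linear response theory for extended quantum systems.
\emph{Commun. Math. Phys.} 361:997--1027, 2018.

\bibitem{BDFL} S.~Bachmann, W.~De~Roeck, M.~Fraas and M.~Lange.
Exactness of linear response in the quantum Hall effect.
\emph{Ann. Henri Poincar\'e} 22:1113--1132, 2021. arXiv:2006.13301.

\bibitem{BF} S.~Bachmann and M.~Fraas.
On the absence of stationary currents.
\emph{Rev. Math. Phys.} 33:2060011, 2021.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims.
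Automorphic equivalence within gapped phases of quantum lattice systems.
\emph{Commun. Math. Phys.} 309:835--871, 2012.

\bibitem{Berry} M.V.~Berry.
Transitionless quantum driving.
\emph{J. Phys. A} 42:365303, 2009.

\bibitem{Chiel} J.~Chiel, C.~Jarzynski and J.~Sau.
Dynamically robust counterdiabatic topological pumping.
arXiv:2402.10872.

\bibitem{DR} M.~Demirplak and S.A.~Rice.
Adiabatic population transfer with control fields.
\emph{J. Phys. Chem. A} 107:9937--9945, 2003.

\bibitem{Erdman} P.A.~Erdman, F.~Taddei, J.T.~Peltonen, R.~Fazio and J.P.~Pekola.
Fast and accurate Cooper pair pump.
arXiv:1909.13627.

\bibitem{GMP} A.~Giuliani, V.~Mastropietro and M.~Porta.
Universality of the Hall conductivity in interacting electron systems.
\emph{Commun. Math. Phys.} 349:1107--1161, 2017.

\bibitem{HM} M.B.~Hastings and S.~Michalakis.
Quantization of Hall conductance for interacting electrons on a torus.
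\emph{Commun. Math. Phys.} 334:433--471, 2015.

\bibitem{HW} M.B.~Hastings and X.-G.~Wen.
Quasiadiabatic continuation of quantum states: The stability of topological ground-state degeneracy and emergent gauge invariance.
\emph{Phys. Rev. B} 72:045141, 2005.

\bibitem{KapSop} A.~Kapustin and N.~Sopenko.
Hall conductance and the statistics of flux insertions in gapped interacting lattice systems.
\emph{J. Math. Phys.} 61:101901, 2020.

\bibitem{Kato} T.~Kato.
On the adiabatic theorem of quantum mechanics.
\emph{J. Phys. Soc. Japan} 5:435--439, 1950.

\bibitem{KS} M.~Klein and R.~Seiler.
Power-law corrections to the Kubo formula vanish in quantum Hall systems.
\emph{Commun. Math. Phys.} 128:141--160, 1990.

\bibitem{Laughlin} R.B.~Laughlin.
Quantized Hall conductivity in two dimensions.
\emph{Phys. Rev. B} 23:5632--5633, 1981.

\bibitem{LR} E.H.~Lieb and D.W.~Robinson.
The finite group velocity of quantum spin systems.
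\emph{Commun. Math. Phys.} 28:251--257, 1972.

\bibitem{MM} G.~Marcelli and D.~Monaco.
Purely linear response of the quantum Hall current to space-adiabatic perturbations.
\emph{Lett. Math. Phys.} 112:91, 2022.

\bibitem{MT} D.~Monaco and S.~Teufel.
Adiabatic currents for interacting fermions on a lattice.
\emph{Rev. Math. Phys.} 31:1950009, 2019.

\bibitem{MO} A.~Moon and Y.~Ogata.
Automorphic equivalence within gapped phases in the bulk.
\emph{J. Funct. Anal.} 278:108422, 2020.

\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young.
Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems.
\emph{Contemp. Math.} 717:93--115, 2018. arXiv:1705.08553.

\bibitem{Teufel} S.~Teufel.
Non-equilibrium almost-stationary states and linear response for gapped quantum systems.
\emph{Commun. Math. Phys.} 373:621--653, 2020.

\bibitem{TW} S.~Teufel and M.~Wesle.
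A note on Hall conductance and Hall conductivity in interacting fermion systems.
arXiv:2506.13581.

\bibitem{WMMMT} M.~Wesle, G.~Marcelli, T.~Miyao, D.~Monaco and S.~Teufel.
Near linearity of the macroscopic Hall current response in infinitely extended gapped fermion systems.
arXiv:2411.06967.

\end{thebibliography}

\end{document}
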